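\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gz}{\gamma^{Z}_{\mathrm{gr}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\height}{height}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Clique bounds for the regularity of binomial edge ideals]{A short proof of the clique bounds for the regularity of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouzbahani Malayeri, Saeedi Madani and Kiani proved that the binomial edge ideal $J_G$ of a graph $G$ satisfies $\reg S/J_G\leq\eta(G)$, where $\eta(G)$ is the largest number of edges of $G$ no two of which lie in a common clique. We give an elementary proof by one induction on a set of variables, during which the graph never changes. The proof yields a smaller upper bound, the Z-Grundy domination number of $G$.
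\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a simple graph $G$ with vertex set $[n]$. In the ring $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$, put $f_{ij}=x_iy_j-x_jy_i$. The \emph{binomial edge ideal} of $G$ is $J_G=(f_{ij}:\{i,j\}\in E(G))$. These ideals first appeared in \cite{HHHKR} and \cite{O}. Much of the later work on them seeks to estimate, in terms of $G$, the \emph{Castelnuovo--Mumford regularity}
\[
\reg S/J_G=\max\{j-i:\beta_{i,j}(S/J_G)\neq0\}.
\]

Matsuda and Murai \cite{MM} showed that this number is at least the length of any induced path of $G$, and at most $n-1$. Saeedi Madani and Kiani \cite{SK1} conjectured that it is at most the number $c(G)$ of maximal cliques. This was known for closed graphs \cite{SK}, and was then proved for block graphs \cite{EZ} and chordal graphs \cite{RSK}. The general case was settled in \cite{RSK2}, in a stronger form. A set of edges is \emph{clique disjoint} if no clique of $G$ contains two of its members, and $\eta(G)$ denotes the largest size of such a set.

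\begin{Theorem}[{\cite[Corollaries~2.6 and~2.7]{RSK2}}]\label{known}
Every graph $G$ on $[n]$ satisfies
\[
\reg S/J_G\leq\eta(G)\leq c(G).
\]
\end{Theorem}

The proof in \cite{RSK2}, the only one we know of, uses the primary decomposition of $J_G$ to get an exact sequence involving three other graphs, $G-v$, $G_v$ and $G_v-v$. Here $G_v$ arises from $G$ by joining all pairs of neighbours of $v$. That proof also needs the regularity for disjoint unions of complete graphs, the monotonicity of regularity under induced subgraphs, a lemma on the number of non-free vertices, and a case analysis comparing $\eta(G_v)$ with $\eta(G)$. Using Theorem~\ref{known} and the same exact sequence, LaClair \cite{L} later proved $\reg S/J_G\leq\height J_G$.

In this paper we prove Theorem~\ref{known} without any of these ingredients. We pass to the initial ideal, as was done in \cite{MM}, and remove the variables one at a time by links and deletions, a standard technique for monomial ideals (see e.g. \cite{DHS,MV}). The new point is a rule for choosing the next variable. Under this rule, a step can add to the regularity only if it reaches a new vertex of $G$, and the edges along which new vertices are reached are automatically clique disjoint. The only algebraic input is the behaviour of regularity under Gr\"obner degeneration and in short exact sequences. The resulting bound also implies the height bound and answers a question from \cite{L}.

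\section{An upper bound for the regularity of binomial edge ideals}

We begin with a description of the initial ideal of $J_G$ and a standard lemma on simplicial complexes. We then prove the upper bound and deduce Theorem~\ref{known}. The section closes with a comparison with other bounds.

We write $N(v)$ for the set of neighbours of $v$ in $G$, and $N[v]=N(v)\cup\{v\}$. Let $\X=\{x_1,\ldots,x_n,y_1,\ldots,y_n\}$, and call $i$ the \emph{index} of $x_i$ and of $y_i$. Join two variables if their indices are equal or adjacent in $G$. In this way every set $F\subseteq\X$ becomes a graph, and we may speak of its (connected) \emph{components}.

\begin{Definition}
A set of variables is \emph{sorted} if it contains no pair $x_i,y_j$ with $i<j$. We denote by $\Delta_G$ the simplicial complex of all $F\subseteq\X$ whose components are sorted.
\end{Definition}

The first lemma restates the description of the initial ideal given by \cite[Theorem~2.1]{HHHKR} and \cite[Theorem~3.2]{O}. We include a direct proof. Monomials are ordered lexicographically, with $x_1>\cdots>x_n>y_1>\cdots>y_n$.

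\begin{Lemma}\label{initial}
The initial ideal $\ini(J_G)$ is the Stanley--Reisner ideal of $\Delta_G$.
\end{Lemma}

\begin{proof}
A monomial whose support is not in $\Delta_G$ is divisible by some $z_1\cdots z_sx_iy_j$, where $i<j$, the sequence $i,v_1,\ldots,v_s,j$ is a path in $G$, and $z_k\in\{x_{v_k},y_{v_k}\}$. This is the initial monomial of $z_1\cdots z_sf_{ij}$, which lies in $J_G$ by induction on $s$ and the identities
\[
x_vf_{ij}=x_if_{vj}+x_jf_{iv},\qquad y_vf_{ij}=y_if_{vj}+y_jf_{iv}.
\]

Conversely, factor a monomial according to the components of its support. Let its \emph{type} record, for each factor, the multiset of indices and the degree in the $x$-variables. A monomial with support in $\Delta_G$ is the smallest of its type, since in each factor the $x$-variables carry the largest indices. For a monomial $u$ and an edge $\{i,j\}$, the two terms of $uf_{ij}$ have the same type. So in any nonzero $g\in J_G$ the coefficients of the monomials of each type sum to zero. Hence the initial monomial of $g$ is not the smallest of its type, and its support is not in $\Delta_G$.
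\end{proof}

For a simplicial complex $\Delta$ of subsets of a finite set $W$, let $\reg\Delta$ be the regularity of the Stanley--Reisner ring $\KK[\Delta]$. The \emph{deletion} and the \emph{link} of $z\in W$ are
\[
\Delta-z=\{F\in\Delta:z\notin F\},\qquad
\lk_\Delta z=\{F\in\Delta-z:F\cup\{z\}\in\Delta\}.
\]
The next lemma is well known.

\begin{Lemma}\label{link}
Let $\Delta$ and $z$ be as above.
\begin{enumerate}
\item[(a)] If $\{z\}\notin\Delta$ or $\lk_\Delta z=\Delta-z$, then $\reg\Delta=\reg(\Delta-z)$.
\item[(b)] If $\{z\}\in\Delta$, then $\reg\Delta\leq\max\{\reg(\Delta-z),\ \reg(\lk_\Delta z)+1\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a), the ring $\KK[\Delta]$ is $\KK[\Delta-z]$ or $\KK[\Delta-z][z]$. Part (b) follows from the exact sequence
\[
0\longrightarrow\KK[\lk_\Delta z][z](-1)\xrightarrow{\ \cdot z\ }\KK[\Delta]\longrightarrow\KK[\Delta-z]\longrightarrow0.\qedhere
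\]
\end{proof}

\begin{Definition}\label{gamma}
For $A\subseteq[n]$, let $\gamma(A)$ be the largest length $r\geq0$ of a sequence of vertices $v_1,\ldots,v_r$ in which every $v_k$ has a neighbour
\[
w_k\notin A\cup N[v_1]\cup\cdots\cup N[v_{k-1}].
\]
The number $\gz(G)=\gamma(\emptyset)$ is the \emph{Z-Grundy domination number} of Bre\v{s}ar et al.\ \cite{B}.
\end{Definition}

Putting a vertex $v$ in front of a sequence shows that
\begin{equation}\label{step}
\gamma(A\cup N[v])+1\leq\gamma(A)\qquad\text{whenever }N(v)\not\subseteq A.
\end{equation}
In the proof of the main theorem, $A$ is the set of vertices reached so far.

\begin{Theorem}\label{main}
Every graph $G$ on $[n]$ satisfies
\[
\reg S/J_G\leq\reg\Delta_G\leq\gz(G).
\]
\end{Theorem}

\begin{proof}
The first inequality follows from Lemma~\ref{initial}, because $\reg S/J\leq\reg S/\ini(J)$ for every graded ideal $J$, see \cite[Theorem~22.9]{P}.

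For $t\in[n]$, consider the sorted set $L_t=\{y_1,\ldots,y_t,x_t,\ldots,x_n\}$. For $W\subseteq\X$ and $A\subseteq[n]$, let $\Delta(W,A,t)$ be the simplicial complex of all $F\subseteq W$ such that
\begin{equation}\label{rule}
\begin{gathered}
\text{each component of $F$ is sorted, and it is contained in $L_t$}\\
\text{if one of its indices is in $A$.}
\end{gathered}
\end{equation}
Since $\Delta_G=\Delta(\X,\emptyset,1)$, it suffices to prove that
\[
\reg\Delta(W,A,t)\leq\gamma(A)\qquad\text{for all }W,A,t.
\]
We use induction on $|W|$, the case $W=\emptyset$ being trivial. Put $\Delta=\Delta(W,A,t)$. For every $z\in W$ we have $\Delta-z=\Delta(W\setminus\{z\},A,t)$, so $\reg(\Delta-z)\leq\gamma(A)$ by induction. We choose a variable $z\in W$, with index $v$, as follows.
\begin{enumerate}
\item[(i)] If some variable of $W$ has its index in $A$, let $z$ be such a variable. We may assume that $z\in L_t$, since otherwise $\{z\}\notin\Delta$ and Lemma~\ref{link}(a) applies.
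\item[(ii)] If there is no such variable, then $\Delta$ does not depend on $t$. We may assume that $W$ contains an $x$-variable, since otherwise $\Delta$ is a simplex and $\reg\Delta=0$. Take $z=x_v\in W$ with $v$ minimal, and reset $t=v$.
\end{enumerate}
In both cases $z\in L_t$, and in every face of $\Delta$ containing $z$, the component of $z$ is contained in $L_t$. In (i) this is part of \eqref{rule}. In (ii), that component contains no $y_j$ with $j>v$ because it is sorted, and no $x_i$ with $i<v$ because $v$ is minimal.

Let $F\subseteq W\setminus\{z\}$. Adding $z$ to $F$ merges $z$ with the components of $F$ that have an index in $N[v]$, and leaves the other components unchanged. Thus $F\cup\{z\}\in\Delta$ if and only if the former components are contained in $L_t$ and the latter satisfy \eqref{rule}. That is,
\[
\lk_\Delta z=\Delta(W\setminus\{z\},A\cup N[v],t).
\]

If $N(v)\not\subseteq A$, then $\reg(\lk_\Delta z)+1\leq\gamma(A)$ by induction and \eqref{step}, and Lemma~\ref{link}(b) gives the claim.

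If $N(v)\subseteq A$, then replacing $A$ by $A\cup N[v]$ in \eqref{rule} imposes no new condition. Indeed, a component with an index in $N[v]$ but none in $A$ is contained in $\{x_v,y_v\}$. It can occur only in case (ii), where $t=v$ and so $\{x_v,y_v\}\subseteq L_t$. Hence $\lk_\Delta z=\Delta-z$, and Lemma~\ref{link}(a) gives the claim.
\end{proof}

Theorem~\ref{known} is now immediate.

\begin{Corollary}\label{eta}
Every graph $G$ on $[n]$ satisfies
\[
\reg S/J_G\leq\gz(G)\leq\eta(G)\leq c(G).
\]
\end{Corollary}

\begin{proof}
Take $v_k$ and $w_k$ as in Definition~\ref{gamma}, with $A=\emptyset$ and $r=\gz(G)$. For $k<l$, the vertex $w_l$ is neither equal nor adjacent to $v_k$. So the $r$ edges $\{v_k,w_k\}$ are distinct and form a clique disjoint set. The last inequality holds because every edge lies in a maximal clique.
\end{proof}

This completes the proof of Theorem~\ref{known}, and we turn to by-products. Let $r(G)$ be the largest number of edges in a union of vertex-disjoint paths of $G$. LaClair \cite[Section~4]{L} asked whether his height bound can be improved to $r(G)$. The same edges show that it can.

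\begin{Corollary}\label{paths}
Every graph $G$ on $[n]$ satisfies
\[
\reg S/J_G\leq\gz(G)\leq r(G)\leq\height J_G.
\]
\end{Corollary}

\begin{proof}
Direct each edge $\{v_k,w_k\}$ of the previous proof from $v_k$ to $w_k$. Since $w_l\notin N[v_k]$ for $k<l$, the tails are distinct, the heads are distinct, and $w_l=v_k$ forces $l<k$. So these edges form vertex-disjoint paths, and $\gz(G)\leq r(G)$. Given any union of vertex-disjoint paths, label the vertices consecutively along each path. The binomials of its edges then have pairwise coprime initial monomials $x_iy_{i+1}$, whence $r(G)\leq\height J_G$.
\end{proof}

\begin{Remark}
The two intermediate theorems of \cite{RSK2} are not needed above, but they too can be recovered quickly. A map $\varphi$ from graphs to non-negative integers is called \emph{compatible} there if it has three properties. It does not increase when all isolated vertices are removed. It is at least $m$ on a disjoint union of $m$ complete graphs, each having an edge. Finally, each $G$ that is not a disjoint union of complete graphs has a vertex $v$ with $\varphi(G-v)\leq\varphi(G)$ and $\varphi(G_v)<\varphi(G)$.

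By \cite[Theorem~2.3]{RSK2}, $\reg S/J_G\leq\varphi(G)$ for every such map. To see this, note that $\Delta_G$ and $\Delta_{G_v}$ have the same faces containing $x_v$ or $y_v$. Apply Lemma~\ref{link}(b) to $x_v$ in $\Delta_G$, and then to $y_v$ in $\Delta_G-x_v$. The two links are also links in $\Delta_{G_v}$ and in $\Delta_{G_v}-x_v$, respectively. Links and deletions do not increase regularity, by Hochster's formulas, so
\[
\reg\Delta_G\leq\max\{\reg\Delta_{G-v},\ \reg\Delta_{G_v}+1\}.
\]
Since $\varphi(G_v)<\varphi(G)$ forces $G_v\neq G$, induction on the number of vertices plus the number of non-edges gives $\reg\Delta_G\leq\varphi(G)$. The base case of disjoint unions of complete graphs is covered by Theorem~\ref{main}.

By \cite[Theorem~2.5]{RSK2}, the map $\eta$ is compatible. The only point to check is that $\eta(G_v)<\eta(G)$ when $v$ has non-adjacent neighbours $a$ and $b$. A clique disjoint set in $G_v$ has at most one edge inside $N[v]$. Discarding any such edge and adding $\{v,a\}$ and $\{v,b\}$ gives a larger clique disjoint set in $G$.
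\end{Remark}

The gap between $\gz(G)$ and $\eta(G)$ can be arbitrarily large. For the complete bipartite graph $G=K_{m,m}$ with $m\geq2$, we have $\eta(G)=c(G)=m^2$. A sequence as in Definition~\ref{gamma} contains at most one vertex from each side, so $\gz(G)\leq2$. As $G$ has an induced path of length $2$, Theorem~\ref{main} and the lower bound of \cite{MM} give $\reg S/J_G=\gz(G)=2$.

The bound is not always attained. Let $G$ be the graph on $[6]$ in which distinct $i$ and $j$ are adjacent when $|i-j|\leq2$. The sequence $1,2,3,4$ shows that $\gz(G)\geq4$, while $\reg S/J_G=3$, see \cite[Figure~2]{RSK2}.

If $G$ has no isolated vertices, then $\gz(G)=n-Z(G)$ by \cite[Theorem~2.2]{B}, where $Z(G)$ is the zero forcing number. Theorem~\ref{main} then reads $\reg S/J_G\leq n-Z(G)$. We leave open the question of which graphs give equality.

\begin{thebibliography}{99}

\bibitem{B} B. Bre\v{s}ar, Cs. Bujt\'as, T. Gologranc, S. Klav\v{z}ar, G. Ko\v{s}mrlj, B. Patk\'os, Zs. Tuza, M. Vizer, {\em Grundy dominating sequences and zero forcing sets}, Discrete Optim. 26 (2017), 66--77; arXiv:1702.00828.

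\bibitem{DHS} H. Dao, C. Huneke, J. Schweig, {\em Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013), 37--55.

\bibitem{EZ} V. Ene, A. Zarojanu, {\em On the regularity of binomial edge ideals}, Math. Nachr. 288 (2015), 19--24.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, {\em Binomial edge ideals and conditional independence statements}, Adv. Appl. Math. 45 (2010), 317--333.

\bibitem{L} A. LaClair, {\em A new conjecture and upper bound on the Castelnuovo--Mumford regularity of binomial edge ideals}, arXiv:2405.14833.

\bibitem{MM} K. Matsuda, S. Murai, {\em Regularity bounds for binomial edge ideals}, J. Commut. Algebra 5 (2013), 141--149.

\bibitem{MV} S. Morey, R. H. Villarreal, {\em Edge ideals: algebraic and combinatorial properties}, arXiv:1012.5329.

\bibitem{O} M. Ohtani, {\em Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

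\bibitem{P} I. Peeva, {\em Graded syzygies}, Algebra and Applications 14, Springer, London, 2011.

\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, {\em Regularity of binomial edge ideals of chordal graphs}, arXiv:1810.03119.

\bibitem{RSK2} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, {\em A proof for a conjecture on the regularity of binomial edge ideals}, J. Combin. Theory Ser. A 180 (2021), 105432; arXiv:2007.09959.

\bibitem{SK} S. Saeedi Madani, D. Kiani, {\em Binomial edge ideals of graphs}, Electron. J. Combin. 19(2) (2012), \#P44.

\bibitem{SK1} S. Saeedi Madani, D. Kiani, {\em On the binomial edge ideal of a pair of graphs}, Electron. J. Combin. 20(1) (2013), \#P48.

\end{thebibliography}

\end{document}
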